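\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\Dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\T}{\mathbb{T}^2}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\tP}{\widetilde P}
\newcommand{\oP}{\overline P}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{Global regular solutions to the 2D compressible nematic liquid crystal flows with finite-energy data and vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct global solutions to the 2D periodic compressible nematic liquid crystal flows for all finite-energy data with bounded nonnegative density, provided that the bulk viscosity exceeds a threshold which depends on the data only through the energy and the supremum of the density. No angle condition is imposed on the director, and the vacuum set is arbitrary. The solutions gain regularity instantaneously, and the density stays bounded in every $L^p$ with $p<\infty$. With the same threshold, the density stays bounded if the initial velocity and director gradient belong to $H^1$, however large their norms are, and smooth data with positive density give global smooth solutions. We also show that the supremum of the density cannot be controlled by the quantities that determine the threshold.
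\end{abstract}

\noindent\textbf{Keywords:} Compressible nematic liquid crystal flows; finite-energy data; large bulk viscosity; global regularity; vacuum

\medskip
\noindent\textit{2020 AMS Subject Classification}: 76A15, 76N10, 35Q35

\section{Introduction and main results}

We study the simplified Ericksen--Leslie system on $\T=\mathbb R^2/\mathbb Z^2$:
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\rho_t+\Dv(\rho u)=0,\\
&(\rho u)_t+\Dv(\rho u\otimes u)+\nabla P=\mu\Delta u+(\mu+\lambda)\nabla\Dv u-\Dv\big(\nabla d\odot\nabla d-\tfrac12|\nabla d|^2\mathbb I_2\big),\\
&d_t+u\cdot\nabla d=\Delta d+|\nabla d|^2d,\\
&(\rho,\rho u,d)|_{t=0}=(\rho_0,\rho_0u_0,d_0).
\end{aligned}\right.
\end{equation}
The unknowns are the density $\rho\ge0$, the velocity $u$ and the director $d=(d^1,d^2)\in\mathbb S^1$, and $(\nabla d\odot\nabla d)_{ij}=\partial_id\cdot\partial_jd$. The pressure and the constant viscosities satisfy
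\[
P=a\rho^\gamma,\quad a>0,\quad\gamma\ge1,\qquad \mu>0,\quad \nu:=2\mu+\lambda>0.
\]
We normalize the mass and the momentum, which are conserved, by
\begin{equation}\label{norm}
\int_{\T}\rho_0\dd x=1,\qquad\int_{\T}\rho_0u_0\dd x=0.
\end{equation}

For constant $d$, \eqref{sys} is the barotropic Navier--Stokes system. Lions \cite{Li} constructed weak solutions with large energy, whose regularity is not known. Hoff \cite{Ho} obtained more regular solutions with discontinuous density when the energy is small. Danchin and Mucha found that in two dimensions a large bulk viscosity can replace smallness of the data. They treated nearly constant densities in critical Besov spaces \cite{DM1}, and then bounded nonnegative densities with $u_0\in H^1$ and $\nu\|\Dv u_0\|_{L^2}^2$ bounded \cite{DM2}. Lei and Xiong \cite{LX} removed the condition on $\Dv u_0$; their lower bound for $\nu$ still depends on $\|\nabla u_0\|_{L^2}$. Uniqueness in the class of \cite{DM2} for general pressure laws was recently proved by Pescatore and Violini \cite{PV}.

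For the full system, Jiang, Jiang and Wang \cite{JJW} constructed large weak solutions under an angle condition, which confines $d_0$ to a half circle. Lei and Wang \cite{LW} showed that the angle condition can be avoided by working with the phase of $d$, and obtained large strong solutions when $\lambda=\rho^\beta$ with $\beta>4/3$. The work closest to ours is that of Liu, Ma and Xu \cite{LMX}. They proved global existence for \eqref{sys} with bounded density, assuming that
\begin{equation}\label{old}
d_0^2\ge\epsilon_0>0,\qquad \mu\|\curl u_0\|_{L^2}^2+\nu\|\Dv u_0\|_{L^2}^2+\|\nabla^2d_0\|_{L^2}^2\le N_0,
\end{equation}
and that $\nu$ exceeds a threshold depending, among other quantities, on $N_0$.

In two dimensions the kinetic and elastic energies are invariant under the parabolic scaling. It is therefore natural to ask whether the energy and $\|\rho_0\|_{L^\infty}$ alone determine a sufficient size of $\nu$. We prove that they do, so that both conditions in \eqref{old} can be dropped.

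\medskip
\noindent\textbf{Notations.} (1) We write $\int f=\overline f=\int_{\T}f\dd x$, $\widetilde f=f-\overline f$, $\|f\|_p=\|f\|_{L^p(\T)}$, $\dot f=f_t+u\cdot\nabla f$, $\nabla^\perp=(-\partial_2,\partial_1)$ and $\sigma(t)=\min\{1,t\}$. Repeated indices are summed. Functions are extended periodically to $\mathbb R^2$, and $U_r(x)\subset\mathbb R^2$ is the open disc with center $x$ and radius $r$.

\noindent(2) The effective viscous flux, the vorticity, and the phase gradient with its divergence are
\[
F=\nu\Dv u-\tP,\qquad\omega=\curl u=\nabla^\perp\cdot u,\qquad b=d^1\nabla d^2-d^2\nabla d^1,\qquad q=\Dv b.
\]

\noindent(3) With $G(\rho)=\rho\int_1^\rho s^{-2}(P(s)-P(1))\dd s$, we set
\begin{gather*}
\mathcal E=\int\big(\tfrac12\rho|u|^2+\tfrac12|\nabla d|^2+G(\rho)\big),\qquad D=\mu\|\omega\|_2^2+\nu\|\Dv u\|_2^2+\|q\|_2^2,\\
A=(1+D)^{1/2},\qquad B=\big(\|\sqrt\rho\dot u\|_2^2+\|\nabla q\|_2^2\big)^{1/2}.
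\end{gather*}
The values of $\mathcal E$ and $A$ for the initial data are denoted by $C_0$ and $A_0$.

\medskip
Fix arbitrary numbers $E>0$ and $K\ge1$. Our assumptions on the data are
\begin{equation}\label{data}
0\le\rho_0\le K,\qquad\sqrt{\rho_0}u_0\in L^2,\qquad d_0\in H^1(\T;\mathbb S^1),\qquad C_0\le E.
\end{equation}
We put $\rho^*=\max\{K,(2+(\gamma-1)(E+1)/a)^{1/\gamma}\}$. The letters $M$ and $c$ denote positive constants depending only on $\mu,a,\gamma,E,K$, and $f\lesssim g$ means $f\le Mg$. In particular, these constants do not depend on $\nu$.

\begin{Theorem}\label{th1}
There is $\nu_0=\nu_0(\mu,a,\gamma,E,K)$ such that the following holds for every $\nu\ge\nu_0$ and all data satisfying \eqref{norm} and \eqref{data}.

\smallskip
\noindent{\rm(i)} Problem \eqref{sys} has a global solution in the sense of distributions such that
\[
\rho\in L^\infty(0,\infty;L^p)\cap C([0,\infty);L^p)\ \ (1\le p<\infty),\quad u\in L^2(0,\infty;H^1),\quad(\sqrt\rho u,\nabla d)\in C([0,\infty);L^2).
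\]
It satisfies $\mathcal E(t)+\int_0^tD\dd s\le C_0$, and
\begin{gather}
\operatorname*{ess\,sup}_{t>0}\big(\sigma A^2+\sigma^2B^2\big)+\int_0^\infty\big(\sigma B^2+\sigma^2\|\nabla\dot u\|_2^2+\sigma^2\|\nabla\dot b\|_2^2\big)\dd t\le M,\label{main1}\\
\int_{\{\rho(t)>\rho^*e^k\}}\rho(t)\dd x\le\frac M\nu\,\sigma(t)\,e^{-c\nu k^2}\qquad\text{for all }t>0,\ k\ge1.\label{main2}
\end{gather}

\noindent{\rm(ii)} If moreover $(u_0,\nabla d_0)\in H^1$, the solution can be chosen so that
\begin{equation}\label{main3}
\sup_{t\ge0}\|\rho(t)\|_\infty\le\rho^*\exp\Big(M\sqrt{(1+\log A_0)/\nu}\Big),
\end{equation}
and, for all $T<\infty$ and $1\le r<2$,
\begin{equation}\label{main4}
\left\{\begin{aligned}
&(u,\nabla d)\in L^\infty(0,\infty;H^1),\qquad(\nabla\omega,\nabla F,\sqrt\rho\dot u,\nabla^2b,b_t)\in L^2(0,\infty;L^2),\\
&\sqrt t(\sqrt\rho\dot u,\nabla^3d,\nabla d_t)\in L^\infty(0,T;L^2),\qquad\sqrt t(\nabla\dot u,d_{tt},\nabla^2d_t)\in L^2(0,T;L^2),\\
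&(\Dv u,\omega)\in L^r(0,T;L^\infty).
\end{aligned}\right.
\end{equation}

\noindent{\rm(iii)} If the data are smooth and $\rho_0>0$, the local smooth solution is global.
\end{Theorem}

\begin{Remark}
1. Part (ii) contains \cite[Theorem 1.1]{LMX}. Indeed, the angle condition forces $\overline b=0$, and then \eqref{main4} and the energy inequality also give $(\nabla^3d,\nabla d_t)\in L^2(0,\infty;L^2)$. The steady state $(\rho,u,d)=(1,0,(\cos2\pi x_1,\sin2\pi x_1))$ shows why $\nabla^2b$ must replace $\nabla^3d$ in general.

2. To our knowledge, the theorem is new even for constant $d$. In that case it removes the dependence of the threshold on $\|\nabla u_0\|_2$ from the existence theorems of \cite{DM2,LX}, and part (i) requires no derivative of $u_0$.

3. We do not remove the largeness of $\nu$. Doing so in (iii) would settle the open problem of global regularity for the 2D compressible Navier--Stokes equations with constant viscosities. Uniqueness of the nonsmooth solutions is not studied here.
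\end{Remark}

The proofs in \cite{DM2,LX,LMX} propagate a pointwise bound for $\rho$ that is fixed by the energy and $\|\rho_0\|_\infty$. Our second result shows that no such bound holds in the setting of Theorem \ref{th1}. Thus $A_0$ cannot be removed from \eqref{main3}. For norm inflation in Besov spaces, see \cite{CMZ}.

\begin{Theorem}\label{th2}
Fix $\nu\ge\nu_0$, $\delta\in(0,E]$ and $L>1$. There are smooth data satisfying \eqref{norm}, with $\rho_0\equiv1$, $d_0$ constant and $C_0\le\delta$, whose smooth solution satisfies $\max_{[0,1]\times\T}\rho>L$.
\end{Theorem}

Let us describe the proof of Theorem \ref{th1}. In place of a pointwise bound, we propagate integral bounds for $(\rho-e\rho^*)_+$ at the scale $\sqrt t$; see \eqref{H1} and \eqref{H2}. We first show that these suffice for \eqref{main1}. This part follows Hoff's method \cite{Ho}, with the div-curl cancellation of Huang and Li \cite{HL}, the $\nu$-uniform time-weighted estimates of \cite{LX,LMX}, and the phase variable of \cite{LW}. We then obtain
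\[
\int_s^t\|F\|_\infty\dd t'\lesssim\sqrt\nu\big(1+\sqrt{\log(t/s)}\big),\qquad 0<s<t\le1.
\]
Related weighted Lipschitz bounds are used for inhomogeneous incompressible flows in \cite{HSWZ}. The right-hand side diverges as $s\to0$. However, the particles that are substantially compressed before time $s$ have total mass $O(s/\nu)$. Optimizing in $s$, in the spirit of the John--Nirenberg inequality, gives \eqref{main2}.

The main difficulty is caused by vacuum. A small droplet can carry a fixed amount of energy, so the compressed mass must be compared with the mass $m_*$ actually present in a disc of radius $\sqrt t$, which may be far smaller than $t$. We prove that the integral of $|F|$ along a trajectory, between the times $m_*$ and $t$, is bounded independently of $t/m_*$ (Proposition \ref{sparse}). The key tool is a bound for the total variation of the momentum of any material set (Lemma \ref{TV}).

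\medskip
\noindent\textbf{Organization of the paper.} Section 2 collects the tools. Theorem \ref{th1} is proved in Section 3, and Theorem \ref{th2} in Section 4.

\section{Preliminaries}

We use freely the Sobolev, Poincar\'e, Morrey, Hardy--Littlewood--Sobolev and Calder\'on--Zygmund inequalities. We also use the following Gagliardo--Nirenberg inequalities, valid when $\overline f=0$:
\begin{equation}\label{GN}
\|f\|_4^2\lesssim\|f\|_2\|\nabla f\|_2,\qquad
\|f\|_\infty\lesssim\min\big\{\|f\|_2^{\frac12}\|\nabla^2f\|_2^{\frac12},\ \|f\|_2^{\frac13}\|\nabla f\|_4^{\frac23},\ \|f\|_4^{\frac12}\|\nabla f\|_4^{\frac12}\big\}.
\end{equation}
If $\int\rho=1$ and $\int\rho w=0$, then $\overline w=-\int\rho\widetilde w$, and hence
\begin{equation}\label{Poi}
\|w\|_p\le C_p\|\rho\|_2\|\nabla w\|_2\qquad(p<\infty).
\end{equation}

\begin{Lemma}
Let $Q(u,w)=\partial_iu^k\partial_kw^i-\Dv u\Dv w$. For $Z,u,w\in H^1(\T)$,
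\begin{equation}\label{wente}
\Big|\int ZQ(u,w)\Big|\lesssim\|\nabla Z\|_2\|\nabla u\|_2\|\nabla w\|_2,
\end{equation}
whenever the integrand is integrable. For smooth time-dependent fields,
\begin{equation}\label{comm}
\int w\cdot\big(\partial_t\nabla Z+\partial_k(u^k\nabla Z)\big)=-\int\dot Z\Dv w+\int ZQ(u,w).
\end{equation}
\end{Lemma}
\begin{proof}
The form $Q$ is a sum of two Jacobians. So \eqref{wente} follows from the Hardy space estimate $\|\nabla f\cdot\nabla^\perp g\|_{\mathcal H^1}\lesssim\|\nabla f\|_2\|\nabla g\|_2$ of \cite{CLMS} and the embedding $H^1\subset BMO$. For \eqref{comm}, the $i$-th component of the bracket is $\partial_i\dot Z-\partial_iu^k\partial_kZ+\Dv u\,\partial_iZ$, and we integrate by parts.
\end{proof}

The next lemma is the lifting theorem for $H^1$ maps on simply connected domains (see \cite{BBM}), applied to the periodic extension.

\begin{Lemma}\label{lift}
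Every $d\in H^1(\T;\mathbb S^1)$ has the form $(\cos\theta,\sin\theta)$, where $\theta=2\pi n\cdot x+\phi$, $n\in\mathbb Z^2$ and $\phi\in H^1(\T)$. Moreover, $b=\nabla\theta$ and $\nabla d\odot\nabla d=b\otimes b$.
\end{Lemma}

Below, $\Delta^{-1}$ is extended by zero on constants.

\begin{Lemma}\label{interior}
Let $f\in L^\infty(\T;\mathbb R^2)$, and let $Z$ be a linear combination of the functions $\partial_i\partial_j\partial_k\Delta^{-2}f^l$ with coefficients bounded by $M$. Then, for $0<r\le1$,
\[
|Z(x)|\lesssim\int_{U_r(x)}\frac{|f(y)|}{|x-y|}\dd y+\frac{\|Z\|_2}r.
\]
\end{Lemma}
\begin{proof}
It suffices to consider $r\le1/4$. Write $U=U_r(x)$ and denote the integral by $I$. Let $Z'$ be defined as $Z$, with $f\mathbf 1_U$ in place of $f$. The convolution kernel is $O(|x|^{-1})$ near the origin and smooth elsewhere on $\T$. Hence $|Z'(x)|\lesssim I$ and $\int_U|Z'|\lesssim r\int_U|f|\le r^2I$. Since $Z-Z'$ is biharmonic in $U$, the interior estimate gives $|(Z-Z')(x)|\lesssim r^{-2}\int_U|Z-Z'|\lesssim r^{-1}\|Z\|_2+I$.
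\end{proof}

\section{Proof of Theorem \ref{th1}}

Until the final proof of this section, $(\rho,u,d)$ is a smooth solution on $[0,T]\times\T$ with $\rho>0$. Its data satisfy \eqref{norm} and \eqref{data}, with $C_0\le E+1$ allowed. We assume $\nu\ge\max\{\mu,3\}$. The phrase ``$\nu$ large'' always refers to a threshold depending only on $\mu,a,\gamma,E,K$. We set $T_1=\min\{1,T\}$.

In terms of the phase, the director equation reads $\dot\theta=\Delta\theta=q$. Put $\Sigma=b\otimes b-\frac12|b|^2\mathbb I_2$ and $z=\dot b$. Since $\curl b=0$, we have $\Dv\Sigma=qb$, $\Delta b=\nabla q$, and
\begin{equation}\label{ref}
\rho\dot u=\nabla F+\mu\nabla^\perp\omega-\Dv\Sigma,\qquad z_i=\Delta b_i-\partial_iu^jb_j.
\end{equation}
The second equation is equivalent to $b_t=\nabla(q-u\cdot b)$. Testing it with $b$, and the first one with $u$, gives
\begin{equation}\label{energy}
\mathcal E(t)+\int_0^tD\dd s=C_0\le E+1.
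\end{equation}
In particular $\oP=a+(\gamma-1)\int G(\rho)\le P(\rho^*)-a$. Along a trajectory $X'=u(t,X)$ we have $\nu\ddt\log\rho=-F-\tP$. Therefore
\begin{equation}\label{logrho}
\ddt\Big(\log\frac{\rho(t,X(t))}{\rho^*}\Big)_+\le\frac1\nu\big(|F(t,X(t))|-a\big)_+,
\end{equation}
and the differentiated quantity vanishes at $t=0$.

Let $R=e\rho^*$ and $\kappa(t)=\|(\rho-R)_+\|_2$. Our bootstrap assumptions are
\begin{gather}
\kappa(t)^2\le\varepsilon\sigma(t),\qquad\|(\rho-R)_+\|_{8\gamma}\le1\qquad(0\le t\le T),\label{H1}\\
\int_{U_{\sqrt t}(x)}(\rho-R)_+^4\dd y\le t^2+\int_{U_{2\sqrt t}(x)}\rho\dd y\qquad(0<t\le T_1,\ x\in\mathbb R^2),\label{H2}
\end{gather}
where $\varepsilon\in(0,1)$ will be fixed in Proposition \ref{weighted}. They are in force up to and including Proposition \ref{tail}, where they are improved. By \eqref{H1}, $\|\rho\|_8+\|P\|_8\lesssim1$. Since $\int\rho u=\int\rho\dot u=0$, inequality \eqref{Poi} applies to $u$ and $\dot u$.

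We have $\|\nabla b\|_2=\|q\|_2\lesssim B$, $\|\nabla^2b\|_2=\|\nabla q\|_2$ and $\|q\|_2^2\le\|b\|_2\|\nabla q\|_2\lesssim B$. Thus \eqref{GN} and \eqref{energy} give
\begin{equation}\label{basic}
\begin{gathered}
\|\nabla u\|_2^2\lesssim D,\qquad\|F\|_2\lesssim\sqrt\nu A,\qquad\|b\|_4^2\lesssim1+\|q\|_2\lesssim A,\\
\|b\|_\infty^2\lesssim1+B,\qquad\|\nabla b\|_4^2\lesssim AB,\qquad\|qb\|_2\lesssim B.
\end{gathered}
\end{equation}
The following lemma replaces the usual bound $\|\nabla F\|_2+\|\nabla\omega\|_2\lesssim B$, which requires bounded density.

\begin{Lemma}\label{elliptic}
Let $N=AB+\kappa B^2$. Then
\begin{gather}
\|F\|_4+\|\omega\|_4\lesssim B,\quad\nu^{-\frac12}\|F\|_4^2+\|F\Dv u\|_2\lesssim N,\quad\|\nabla u\|_4^2\lesssim N+\nu^{-2}\|\tP\|_4^2,\label{e1}\\
\Big|\int FQ(u,w)\Big|+\Big|\int\omega Q(u,w)\Big|\lesssim N\|\nabla w\|_2\qquad(w\in H^1),\label{e2}\\
\|\nabla F\|_4+\|\nabla\omega\|_4\lesssim\|\nabla\dot u\|_2+AB.\label{e3}
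\end{gather}
\end{Lemma}
\begin{proof}
We have $\Delta F=\Dv f$ and $\mu\Delta\omega=\curl f$, where $f=\rho\dot u+qb$. The bound $\|f\|_4\le\|\rho\|_8\|\dot u\|_8+\|q\|_8\|b\|_8$ gives \eqref{e3}.

Let $f_2=\rho\dot u\mathbf 1_{\{\rho>2R\}}$. Then $\|f-f_2\|_2\lesssim B$, and $\|f_2\|_{4/3}\lesssim\kappa^{1/2}B$ by H\"older's inequality. So each $Z\in\{F,\omega\}$ is a sum $Z_1+Z_2$ of functions with zero mean such that
\[
\|\nabla Z_1\|_2\lesssim B,\qquad\|Z_2\|_4\lesssim\kappa^{1/2}B.
\]
In particular $\|Z\|_4\lesssim B$. Writing $Z=e^{s\Delta}Z+(1-e^{s\Delta})(Z_1+Z_2)$ and using \eqref{GN}, we also get $\|Z\|_4\lesssim s^{-1/4}\|Z\|_2+s^{1/4}B+\kappa^{1/2}B$ for all $s>0$. Hence $\|Z\|_4^2\lesssim\|Z\|_2B+\kappa B^2$. Together with $\nu\Dv u=F+\tP$, this proves \eqref{e1}.

Finally, \eqref{wente} for $Z_1$ and H\"older's inequality for $Z_2$ bound the left side of \eqref{e2} by $M(AB+\kappa^{1/2}B\|\nabla u\|_4)\|\nabla w\|_2$. It remains to use $\|\nabla u\|_4\lesssim N^{1/2}+1$ and $B\le N$.
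\end{proof}

\begin{Proposition}\label{weighted}
There is $\varepsilon=\varepsilon(\mu,a,\gamma,E,K)$ such that \eqref{H1} implies
\begin{equation}\label{w}
\sup_{[0,T]}\big(\sigma^{k-1}A^2+\sigma^kB^2\big)+\int_0^T\big(\sigma^{k-1}B^2+\sigma^k\|\nabla\dot u\|_2^2+\sigma^k\|\nabla z\|_2^2\big)\dd t\lesssim
\begin{cases}A_0^2,&k=1,\\1,&k=2.\end{cases}
\end{equation}
\end{Proposition}
\begin{proof}
We first work on an interval $[0,T']$ on which $\kappa A\le\eta$, where $\eta$ is a small constant. The constants $M$ below do not depend on $\varepsilon$ or $\eta$. Set
\[
\Gamma=\partial_iu^j\partial_ju^i=(\Dv u)^2+Q(u,u),\qquad H=\gamma P\Dv u-(\gamma-1)\int P\Dv u.
\]
Since $\dot P=-\gamma P\Dv u$, we have
\begin{equation}\label{dc}
\Dv\dot u=\nu^{-1}(\dot F-H)+\Gamma,\qquad\curl\dot u=\dot\omega+\omega\Dv u.
\end{equation}
Lemma \ref{elliptic} gives
\begin{equation}\label{FG}
\Big|\int F\Gamma\Big|\lesssim ND^{1/2}\le AD^{1/2}B+\eta B^2.
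\end{equation}

\emph{Step I: First-order estimate.} Test the momentum equation with $\dot u$. By \eqref{dc},
\begin{multline*}
\ddt\Big(\frac{\|F\|_2^2}{2\nu}+\frac\mu2\|\omega\|_2^2\Big)+\|\sqrt\rho\dot u\|_2^2\\
=\int\Big(\frac{F^2}{2\nu}-\frac\mu2\omega^2+\frac\gamma\nu FP\Big)\Dv u-\int F\Gamma+\int\Sigma:\nabla\dot u.
\end{multline*}
The proof of Lemma \ref{elliptic} shows that $\|\omega\|_4^2\lesssim N$. So the first two integrals on the right are $O(ND^{1/2})$. Since $|\dot\Sigma|\lesssim|b||\nabla q|+|b|^2|\nabla u|$, the last one is $\ddt\int\Sigma:\nabla u+O(J)$, where
\[
J=\int\big(|b||\nabla q||\nabla u|+|b|^2|\nabla u|^2\big)\lesssim(1+B)^{1/2}BD^{1/2}+(1+B)D.
\]
Next we test the equation for $b$ with $-\nabla q$. Using $\int\nabla q\cdot(u\cdot\nabla b)=\frac12\int q^2\Dv u-\int q\,\partial_iu^j\partial_jb_i$, we find
\[
\frac12\ddt\|q\|_2^2+\|\nabla q\|_2^2\lesssim J+\int|\nabla u||\nabla b|^2\lesssim J+ND^{1/2}.
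\]
By \eqref{basic}, for a sufficiently large constant $M_1\ge1$ the functional
\[
\Phi=M_1(1+\|q\|_2^2)+\frac{\|F\|_2^2}{2\nu}+\frac\mu2\|\omega\|_2^2-\int\Sigma:\nabla u
\]
satisfies $A^2\lesssim\Phi\lesssim A^2$. For small $\eta$, Young's inequality gives $\Phi'+\frac12B^2\le MD\Phi$. We apply Gronwall's inequality to $\Phi$ and to $\sigma\Phi$. Since $\int_0^TD\dd t+\int_0^{T_1}A^2\dd t\lesssim1$, this proves the bounds for $\sigma^{k-1}A^2$ and $\int\sigma^{k-1}B^2\dd t$ in \eqref{w}.

\emph{Step II: The pressure.} Let $\Pi=\nu^{-1}\|\tP\|_4^4$. We have
\[
\ddt\int P^3=-\frac{3\gamma-1}\nu\int(P^3-\oP^3)(\tP+F),\qquad(P^3-\oP^3)\tP\ge\tP^4.
\]
Moreover,
\[
\frac1\nu\Big|\int(P^3-\oP^3)F\Big|\lesssim\frac1\nu\|\tP\|_2\|P\|_8^2\|F\|_4\lesssim(D^{1/2}+B)B,
\]
because $\tP=\nu\Dv u-F$. We integrate over $t\ge1$ and use $\Pi\lesssim1$ for $t\le1$. This yields $\int_0^{T'}\Pi\dd t\lesssim1$.

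\emph{Step III: Second-order estimate.} Put $\mathcal R=N^2+DA^4+\Pi$. By \eqref{ref} and \eqref{basic}, $\|z-\nabla q\|_2^2\lesssim(1+B)D$. Also $\|H\|_2\lesssim D^{1/2}+\nu^{-1}\|\tP\|_4(\|F\|_4+\|\tP\|_4)$. Consequently, for every $\delta>0$,
\begin{equation}\label{rem}
\begin{gathered}
\|\nabla u\|_4^4+\|\nabla b\|_4^4+\|H\|_2^2+\big\||b|^2\nabla u\big\|_2^2+A^2\|z\|_2^2\lesssim\mathcal R,\\
\int\big(|b|^2+|\nabla u|\big)|z|^2\le MA\|z\|_4^2\le\delta\|\nabla z\|_2^2+M_\delta\mathcal R.
\end{gathered}
\end{equation}
Apply $\partial_t+\Dv(u\,\cdot)$ to the momentum equation and test with $\dot u$. We use \eqref{comm} with $(Z,w)$ equal to $(F,\dot u)$, $(\omega,(\dot u^2,-\dot u^1))$ and $(\Sigma_{ij},\dot u^ie_j)$. By \eqref{e2},
\[
\frac12\ddt\|\sqrt\rho\dot u\|_2^2+\int\dot F\Dv\dot u+\mu\int\dot\omega\curl\dot u\lesssim\big(N+\||b|z\|_2+\||b|^2\nabla u\|_2\big)\|\nabla\dot u\|_2.
\]
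By \eqref{dc} and \eqref{rem}, the sum of the two integrals on the left is at least
\[
\frac{\|\dot F\|_2^2}{2\nu}+\frac\mu2\|\curl\dot u\|_2^2+\int\dot F\Gamma-M\mathcal R\ge c\|\nabla\dot u\|_2^2+\int\dot F\Gamma-M\mathcal R.
\]
Now $\dot\Gamma=2\partial_iu^j\partial_j\dot u^i-2\operatorname{tr}((\nabla u)^3)$, and $\operatorname{tr}((\nabla u)^3)=(\Dv u)^3-3\Dv u\det\nabla u$. Thus
\[
\dot\Gamma+\Gamma\Dv u=2Q(u,\dot u)+2\Dv u\Dv\dot u+O(|\Dv u||\nabla u|^2),
\]
and Lemma \ref{elliptic} gives
\[
\Big|\ddt\int F\Gamma-\int\dot F\Gamma\Big|\lesssim N\big(\|\nabla\dot u\|_2+\|\nabla u\|_4^2\big).
\]
Next, apply $\partial_t+\Dv(u\,\cdot)$ to the second equation of \eqref{ref} and test with $z$. Formula \eqref{comm} with $(Z,w)=(\partial_kb_i,z_ie_k)$ gives
\[
\frac12\ddt\|z\|_2^2+\|\nabla z\|_2^2\lesssim\int\Big(|\nabla z||\nabla u||\nabla b|+|z|^2|\nabla u|+|z||b|\big(|\nabla\dot u|+|\nabla u|^2\big)\Big).
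\]
Let $\Psi=\frac12\|\sqrt\rho\dot u\|_2^2+\frac12\|z\|_2^2+\int F\Gamma$. Adding these estimates and using \eqref{rem}, we obtain
\[
\Psi'+c\big(\|\nabla\dot u\|_2^2+\|\nabla z\|_2^2\big)\lesssim\mathcal R\lesssim A^2(B^2+DA^2)+\kappa^2B^4+\Pi.
\]
For small $\eta$, \eqref{FG} implies $cB^2-MDA^2\le\Psi\le M(B^2+DA^2)$. We multiply the differential inequality by $\sigma^k$ and integrate. Since $\sigma A^2\lesssim1$ and $\kappa^2\le\sigma$,
\begin{multline*}
\sigma^kB^2(t)+\int_0^t\sigma^k\big(\|\nabla\dot u\|_2^2+\|\nabla z\|_2^2\big)\dd s\\
\lesssim1+\sup_{[0,T']}\sigma^{k-1}A^2+\int_0^t\sigma^{k-1}B^2\dd s+\int_0^t(\sigma B^2)(\sigma^kB^2)\dd s.
\end{multline*}
Step I and Gronwall's inequality prove \eqref{w} on $[0,T']$.

With $\eta$ now fixed, we have $\kappa^2A^2\le\varepsilon\sigma A^2\le M\varepsilon$ on $[0,T']$. Choose $\varepsilon$ so that $M\varepsilon\le\eta^2/4$. Since $\kappa(0)=0$, a continuity argument allows us to take $T'=T$.
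\end{proof}

For $0<t\le T_1$ we define
\[
\alpha=t^{-1/2}A+B+t^{1/2}\big(\|\nabla\dot u\|_2+\|\nabla z\|_2\big),\qquad\beta=\|\Sigma\|_2^{1/3}\|\nabla\Sigma\|_4^{2/3}.
\]
By \eqref{energy} and \eqref{w},
\begin{equation}\label{alpha}
\int_0^{T_1}t\alpha^2\dd t\lesssim1.
\end{equation}
Time integrals containing $\alpha$ will be estimated by \eqref{alpha} and the Cauchy--Schwarz inequality.

\begin{Lemma}\label{stress}
We have $\int_0^{T_1}\beta\dd t\lesssim1$.
\end{Lemma}
\begin{proof}
Let $\zeta=\|b\|_4$. From \eqref{basic}, \eqref{e1} and \eqref{w} we get
\[
\|b\|_\infty\lesssim t^{-1/2},\qquad\|\nabla u\|_4+\|\nabla b\|_4\lesssim t^{1/4}\alpha,\qquad\|z\|_2\lesssim\alpha,\qquad\|z\|_4\lesssim t^{-1/4}\alpha.
\]
Since $(\zeta^4)'=\int(4|b|^2b\cdot z+|b|^4\Dv u)$, it follows that $|\zeta'|\lesssim\|z\|_4+\|b\|_\infty\|\nabla u\|_4\lesssim t^{-1/4}\alpha$. Also $t^{1/2}\zeta^2\lesssim t^{1/2}A\lesssim1$. Integration by parts gives
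\[
\int_0^{T_1}t^{-1/2}\zeta^2\dd t\le M+4\int_0^{T_1}t^{1/2}\zeta|\zeta'|\dd t\lesssim1+\Big(\int_0^{T_1}t^{-1/2}\zeta^2\dd t\Big)^{1/2}.
\]
Hence $\alpha_1=\alpha+t^{-3/4}\zeta$ also satisfies \eqref{alpha}. By \eqref{GN}, $\|b\|_\infty\lesssim\zeta+\zeta^{1/2}\|\nabla b\|_4^{1/2}\lesssim t^{1/2}\alpha_1$. Therefore $\|\Sigma\|_2\lesssim t^{3/2}\alpha_1^2$ and $\|\nabla\Sigma\|_4\lesssim t^{3/4}\alpha_1^2$, so that $\beta\lesssim t\alpha_1^2$.
\end{proof}

Assumption \eqref{H2} enters through the next lemma. We write $m_S=\int_S\rho\dd y$.

\begin{Lemma}\label{local}
Let $0<t\le T_1$, $2\sqrt t\le\ell\lesssim\sqrt t$, $U=U_\ell(x)$ and $U'=U_{\sqrt t}(x)$. Set
\[
m=t^2+m_U,\qquad v=\frac1{|U|}\int_U\dot u\dd y,\qquad W(y)=\int_{U'}\frac{\rho(y')}{|y-y'|}\dd y'.
\]
Then $m\lesssim t$ and, for $y\in U'$,
\begin{gather}
|v|\lesssim m^{-1/2}\alpha,\qquad\Big|\int_S\rho\dot u\dd y'-m_Sv\Big|\lesssim m_S^{3/4}t^{-1/4}\alpha\quad(S\subset U),\label{l1}\\
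\|W\|_{L^4(\mathbb R^2)}\lesssim m^{3/4},\qquad\int_S\frac{\rho(y')}{|y-y'|}\dd y'\lesssim m_S^{1/3}m^{1/6}\quad(S\subset U'),\label{l2}\\
\int_{U'}\frac{\rho|\dot u|(y')}{|y-y'|}\dd y'\lesssim(m/t)^{1/4}\alpha+|v|W(y).\label{l3}
\end{gather}
\end{Lemma}
\begin{proof}
The disc $U$ covers $\T$ a bounded number of times. By \eqref{H1}, $\|\rho\|_{L^2(U)}\lesssim\sqrt t$, so $m\lesssim t$. The Sobolev--Poincar\'e inequality gives
\[
\|\dot u-v\|_{L^8(U)}\lesssim t^{1/8}\|\nabla\dot u\|_2\le t^{-3/8}\alpha.
\]
Thus $(\int_U\rho|\dot u-v|^4)^{1/4}\lesssim t^{-1/4}\alpha$, which implies the second bound in \eqref{l1}. Taking $S=U$, we get $m_U^{1/2}|v|\lesssim\alpha$. By \eqref{Poi}, $t|v|\lesssim t^{1/2}\|\dot u\|_2\lesssim\alpha$. This proves \eqref{l1}.

By \eqref{H2}, $\int_{U'}\rho^p\lesssim m$ for $1\le p\le4$. The Hardy--Littlewood--Sobolev inequality with $p=4/3$ gives the bound for $W$. Splitting at $|y-y'|=r$, we bound the integral in \eqref{l2} by $m_S/r+Mm^{1/4}r^{1/2}$, and we optimize in $r$. Finally, H\"older's inequality with exponents $4,8,8/5$ gives
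\[
\int_{U'}\frac{\rho|\dot u-v|}{|y-y'|}\dd y'\lesssim m^{1/4}\cdot t^{-3/8}\alpha\cdot t^{1/8},
\]
which proves \eqref{l3}.
\end{proof}

Let $\mathcal L=\mu\Delta+(\nu-\mu)\nabla\Dv$, so that $\mathcal L^{-1}=\mu^{-1}\Delta^{-1}+(\nu^{-1}-\mu^{-1})\nabla\Delta^{-2}\Dv$. We decompose
\[
u=\overline u+u_1+u_2+u_3,\qquad u_1=\mathcal L^{-1}(\rho\dot u),\quad u_2=\mathcal L^{-1}\Dv\Sigma,\quad u_3=\nu^{-1}\nabla\Delta^{-1}\tP.
\]
Likewise $F=F_1+F_2$, where $F_1=\Delta^{-1}\Dv(\rho\dot u)$ and $F_2=\Delta^{-1}\Dv\Dv\Sigma$. By \eqref{GN},
\begin{equation}\label{u23}
\|\nabla u_2\|_\infty+\|F_2\|_\infty\lesssim\beta,\qquad\|u_3\|_\infty+\|\nabla u_3\|_4\lesssim\nu^{-1}.
\end{equation}
Subtracting the other parts from $u$ and $F$, we see from \eqref{basic} that $\|\nabla u_1\|_2+\nu^{-1/2}\|F_1\|_2\lesssim A$. Lemma \ref{interior} therefore gives
\begin{equation}\label{point}
|\nabla u_1(y)|+\nu^{-1/2}|F_1(y)|\lesssim\int_{U_r(y)}\frac{\rho|\dot u|(y')}{|y-y'|}\dd y'+\frac{\sqrt t}r\alpha\qquad(0<r\le1).
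\end{equation}

\begin{Corollary}\label{sup}
Let $\Lambda=\|\nabla(u_1+u_2)\|_\infty$. Then $\Lambda+\nu^{-1/2}\|F\|_\infty\lesssim\alpha+\beta$ on $(0,T_1]$. For $0<s\le t\le T_1$,
\begin{equation}\label{log}
\int_s^t\|F\|_\infty\dd t'\lesssim\sqrt\nu\big(1+\sqrt{\log(t/s)}\big),\qquad\exp\Big(2\int_s^t\Lambda\dd t'\Big)\lesssim(t/s)^{1/4}.
\end{equation}
\end{Corollary}
\begin{proof}
Take $r=\sqrt t$ in \eqref{point}, and use Lemma \ref{local} with $x=y$ and $\ell=2\sqrt t$. By \eqref{l1} and \eqref{l2}, $|v|W(y)\lesssim\alpha$. This and \eqref{u23} prove the first claim. The others follow from Lemma \ref{stress} and $\int_s^t\alpha\lesssim\sqrt{\log(t/s)}$.
\end{proof}

From now on trajectories are taken in $\mathbb R^2$. Any two of them satisfy
\begin{equation}\label{dist}
\ddt|X-Y|\le\Lambda|X-Y|+M\nu^{-1}.
\end{equation}
We introduce the radius
\begin{equation}\label{ell}
\ell(t)=\int_0^ts^{-1/2}\exp\Big(2\int_s^t\Lambda\dd t'\Big)\dd s,\qquad\ell'=2\Lambda\ell+t^{-1/2}.
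\end{equation}
By \eqref{log}, $2\sqrt t\le\ell(t)\lesssim\sqrt t$. Comparing \eqref{dist} with \eqref{ell}, we see that for large $\nu$ a particle which has entered $U_{\ell(t)}(X(t))$ stays in this moving disc up to time $T_1$.

\begin{Lemma}\label{TV}
Let $g$ be a bounded periodic function which is constant along trajectories, and let $\|g\|_\rho^2=\int\rho g^2$, a quantity independent of time. Then
\[
\int_0^{T_1}\Big|\int\rho\dot u\,g\Big|\dd t\lesssim\sqrt\nu\,\|g\|_\rho.
\]
\end{Lemma}
\begin{proof}
For $t>0$ let $h(t)$ be the minimizer in
\[
\mathcal K(t)=\min_{h\in H^1(\T)}\Big(\int\rho(g-h)^2+\ell^2\|\nabla h\|_2^2\Big).
\]
Then $0\le\mathcal K\le\|g\|_\rho^2$ and $\rho(g-h)=-\ell^2\Delta h$. Hence
\[
\|\nabla h\|_2\le\ell^{-1}\|g\|_\rho,\qquad\|\nabla h\|_4\lesssim\|\Delta h\|_{4/3}\lesssim\ell^{-2}\|g\|_\rho.
\]
In Lagrangian coordinates the first term of the functional does not depend on $t$, and the second is a quadratic form whose coefficients are $C^1$ in $t>0$. The functional is coercive. Thus $\mathcal K$ is $C^1$, and $\mathcal K'$ is obtained by differentiating the functional while $h$ is transported by the flow:
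\begin{align*}
\mathcal K'&=2\ell\ell'\|\nabla h\|_2^2+\ell^2\int\big(\Dv u\,|\nabla h|^2-2\partial_iu^j\partial_ih\,\partial_jh\big)\\
&\ge(2\ell\ell'-4\Lambda\ell^2)\|\nabla h\|_2^2-4\ell^2\|\nabla u_3\|_4\|\nabla h\|_2\|\nabla h\|_4\\
&\ge4\|\nabla h\|_2^2-Mt^{-1/2}\|g\|_\rho^2.
\end{align*}
It follows that $\int_0^{T_1}\|\nabla h\|_2^2\dd t\lesssim\|g\|_\rho^2$. On the other hand, by \eqref{ref} and \eqref{basic},
\begin{align*}
\Big|\int\rho\dot u\,g\Big|=\Big|\int\rho\dot u\,h+\ell^2\int\partial_j\dot u\,\partial_jh\Big|
&\lesssim\big(\|F\|_2+\|\omega\|_2+\|\Sigma\|_2+t\|\nabla\dot u\|_2\big)\|\nabla h\|_2\\
&\lesssim\sqrt{\nu t}\,\alpha\|\nabla h\|_2.
\end{align*}
We conclude by \eqref{alpha}.
\end{proof}

We can now remove the factor $\sqrt{\log(t/s)}$ in \eqref{log} along trajectories surrounded by little mass.

\begin{Proposition}\label{sparse}
Let $\nu$ be large, let $0<\tau\le T_1$, and let $X$ be a trajectory. If
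\[
\tau^2+\int_{U_{\sqrt\tau}(X(\tau))}\rho(\tau)\dd y\le m_*\le\tau,
\]
then $\displaystyle\int_{m_*}^\tau|F(t,X(t))|\dd t\lesssim\sqrt{\nu\log\nu}$.
\end{Proposition}
\begin{proof}
Put $s_0=\nu^3m_*$ and $s_*=\tau/\nu$. If $s_0\ge s_*$, the claim follows from \eqref{log}. Otherwise \eqref{log} handles $[m_*,s_0]$ and $[s_*,\tau]$, and it remains to treat $I=[s_0,s_*]$. Let $U(t)=U_{\ell(t)}(X(t))$, and let $m(t)$, $v(t)$ and $W(t,\cdot)$ be the quantities of Lemma \ref{local} for this disc. Since particles do not leave $U(t)$, the continuous function $m(t)$ is increasing.

\emph{Step I: Localization.} Let $r(t)=c_1(t\tau)^{1/4}$ with $c_1\le1/4$. If $|Y(t)-X(t)|<r(t)$, then \eqref{log} and \eqref{dist} give
\[
|Y(\tau)-X(\tau)|\le Mc_1\sqrt\tau+M\tau/\nu<\sqrt\tau,
\]
provided that $c_1$ is a small constant and $\nu$ is large. Hence $U_{r(t)}(X(t))$ has mass at most $m_*-\tau^2$ at time $t$. For $t\le\tau/\nu$ and large $\nu$ we have $\ell(t)\le r(t)/2$. Thus, for $t\in I$, the disc $U(t)$ embeds in $\T$ and $m(t)\le m_*$.

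Let $t\in I$ and $|y-X(t)|\le\sqrt t/2$, and use \eqref{point} with $r=r(t)/2$. The part of the integral outside $U_{\sqrt t}(X(t))$ is at most $2(m_*/t)^{1/2}B$. The rest is covered by \eqref{l3}. Therefore
\begin{equation}\label{loc}
|\nabla u_1(y)|+\nu^{-1/2}|F_1(y)|\lesssim\beta_1+|v|W(y),\qquad\beta_1:=\big((m_*/t)^{1/4}+(t/\tau)^{1/4}\big)\alpha.
\end{equation}
In Lemma \ref{interior} applied to $F_1$, the factor $\sqrt\nu$ arises only from $\|F_1\|_2$. So the same argument gives the sharper bound
\begin{equation}\label{locF}
|F_1(y)|\lesssim\sqrt\nu\,\beta_1+|v|W(y).
\end{equation}
By \eqref{alpha}, $\int_I\beta_1\dd t\lesssim1$. In view of \eqref{locF}, \eqref{u23} and Lemma \ref{stress}, it suffices to prove
\begin{equation}\label{goal}
\int_I|v(t)|\,W(t,X(t))\dd t\lesssim\sqrt\nu.
\end{equation}

\emph{Step II: The total acceleration.} We claim that
\begin{equation}\label{acc}
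\int_s^{s_*}|v|\dd t\lesssim\sqrt\nu\,m(s)^{-1/2}\qquad(s\in I).
\end{equation}
Let $S(t)$ be the image of $U(s)$ under the flow. Its mass $m_S=m(s)-s^2\lesssim s$ is constant, and $S(t)\subset U(t)$ for $t\ge s$. If $m_S\le s^2$, we use $|v|\lesssim\alpha/t$, which follows from \eqref{l1}. This bounds the integral by $M/s\lesssim m(s)^{-1/2}$. If $m_S>s^2$, we use the second bound in \eqref{l1}, and Lemma \ref{TV} with $g$ the indicator of the projection of $S(t)$ to $\T$. They give
\[
\int_s^{s_*}|v|\dd t\lesssim\sqrt\nu\,m_S^{-1/2}+m_S^{-1/4}s^{-1/4}\lesssim\sqrt\nu\,m_S^{-1/2}.
\]
This proves \eqref{acc}. Apply it on each interval $\{t\in I:2^j\le m(t)<2^{j+1}\}$ and sum the resulting geometric series. We obtain
\begin{equation}\label{acc2}
\int_I|v|m^{3/4}\dd t\lesssim\sqrt\nu\,m_*^{1/4},\qquad\int_I|v|m^{1/6}\dd t\lesssim\sqrt\nu\,m(s_0)^{-1/3}.
\end{equation}

\emph{Step III: Distant particles stay distant.} We show that
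\begin{equation}\label{far}
s\in I,\quad Y(s)\notin U(s)\quad\Longrightarrow\quad|Y(t)-X(t)|\ge c\sqrt s\quad\text{for }s\le t\le s_*.
\end{equation}
We may suppose that $|Y(t)-X(t)|<\sqrt s/2$. Let $s'$ be the last time in $[s,t]$ at which the distance equals $\sqrt s/2$. On $[s',t]$, Morrey's inequality, \eqref{loc} and \eqref{l2} give
\[
|u_1(Y)-u_1(X)|\lesssim|Y-X|^{1/2}\|\nabla u_1\|_{L^4(U_{|Y-X|}(X))}\lesssim\beta_1|Y-X|+|v|m^{3/4}|Y-X|^{1/2}.
\]
By \eqref{u23}, the function $\xi=(|Y-X|+\sqrt{m_*})^{1/2}$ thus satisfies
\[
|\xi'|\lesssim(\beta+\beta_1)\xi+|v|m^{3/4}+m_*^{-1/4}.
\]
We apply Gronwall's inequality backward in time, using \eqref{acc2} and $\tau\le\sqrt{m_*}$. It gives $\xi(s')\lesssim\xi(t)+\sqrt\nu\,m_*^{1/4}$. Squaring, and using $s\ge\nu^3m_*$, we find
\[
\sqrt s\lesssim|Y(t)-X(t)|+\nu\sqrt{m_*}\le|Y(t)-X(t)|+\nu^{-1/2}\sqrt s.
\]
For large $\nu$ this is \eqref{far}.

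\emph{Step IV: Proof of \eqref{goal}.} Let $s_j=2^js_0$ and $t\in I\cap[s_n,s_{n+1})$. We sort the particles in $U_{\sqrt t}(X(t))$ by the time at which they entered the moving disc.
\begin{itemize}
\item Those present at time $s_0$ have mass at most $m(s_0)$, and we apply \eqref{l2} to them.
\item Those present at time $s_j$ but not at time $s_{j-1}$, where $1\le j\le n$, have mass at most $m(s_j)$. By \eqref{far}, they are at distance at least $c\sqrt{s_j}$ from $X(t)$.
\item The others have mass at most $m(t)$ and, by \eqref{far}, are at distance at least $c\sqrt t$.
\end{itemize}
Therefore
\[
W(t,X(t))\lesssim m(s_0)^{1/3}m(t)^{1/6}+\sum_{j\ge1,\ s_j\le t}\frac{m(s_j)}{\sqrt{s_j}}+\frac{m(t)}{\sqrt t}.
\]
We multiply by $|v|$ and integrate, using \eqref{acc2}, \eqref{acc} and \eqref{l1} for the three terms respectively:
\[
\int_I|v|W(t,X(t))\dd t\lesssim\sqrt\nu+\sqrt\nu\sum_{j\ge1}\sqrt{m_*/s_j}+\int_I\alpha\sqrt{m_*/t}\dd t\lesssim\sqrt\nu.\qedhere
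\]
\end{proof}

\begin{Proposition}\label{tail}
There is $\nu_0=\nu_0(\mu,a,\gamma,E,K)$ such that, for $\nu\ge\nu_0$, estimate \eqref{main2} holds on $[0,T]$, and \eqref{H1}--\eqref{H2} hold with their right-hand sides divided by $2$.
\end{Proposition}
\begin{proof}
Fix $0<\tau\le T_1$. Let the pair $(S,m_*)$ be either $([0,1)^2,\tau)$, or
\[
S=U_{\sqrt\tau}(x),\qquad m_*=\min\Big\{\tau,\ \tau^2+\int_{U_{2\sqrt\tau}(x)}\rho(\tau)\dd y\Big\}.
\]
Let $X(\tau)\in S$. If $m_*<\tau$, Proposition \ref{sparse} applies. Together with \eqref{log}, it gives in all cases
\[
\int_s^\tau|F(t,X(t))|\dd t\le M\sqrt\nu\big(\sqrt{\log\nu}+\sqrt{\log(m_*/s)}\big)\qquad(0<s\le m_*).
\]
Given $k\ge1/2$, take $s=m_*e^{-c\nu k^2}$. For $c$ small and $\nu$ large, the right side is at most $\nu k/2$. By \eqref{logrho},
\[
X(\tau)\in S,\quad\rho(\tau,X(\tau))>\rho^*e^k\quad\Longrightarrow\quad\int_0^s|F(t,X(t))|\dd t>\frac{\nu k}2.
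\]
By \eqref{H1}, \eqref{basic} and \eqref{e1}, $\|\sqrt\rho F\|_2^2\le R\|F\|_2^2+\kappa\|F\|_4^2\lesssim\nu t\alpha^2$. The flow carries $\rho_0\dd x$ to $\rho(t)\dd x$. So Minkowski's inequality gives
\[
\Big\|\int_0^s|F(t,X(t))|\dd t\Big\|_{L^2(\T,\rho_0\mathrm dx)}\le\int_0^s\|\sqrt\rho F\|_2\dd t\lesssim\sqrt{\nu s},
\]
where the norm is taken in the initial position. By Chebyshev's inequality,
\begin{equation}\label{tails}
\int_{S\cap\{\rho(\tau)>\rho^*e^k\}}\rho(\tau)\dd y\lesssim\frac s\nu=\frac{m_*}\nu e^{-c\nu k^2}\qquad(k\ge1/2).
\end{equation}

If $T>1$, then \eqref{e3} and \eqref{w} give
\begin{equation}\label{late}
\int_1^T(\|F\|_\infty-a)_+\dd t\le\frac1{4a}\int_1^T\|F\|_\infty^2\dd t\lesssim1.
\end{equation}
By \eqref{logrho}, $(\log(\rho/\rho^*))_+$ thus grows by at most $M/\nu\le1/2$ along each trajectory after time $1$. Hence \eqref{tails} proves \eqref{main2} on $[0,T]$, with a smaller $c$.

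Finally, for $1\le p<\infty$,
\begin{equation}\label{layer}
(\rho-R)_+^p\le\sum_{k=1}^\infty(\rho^*e^{k+1})^{p-1}\rho\,\mathbf 1_{\{\rho>\rho^*e^k\}}.
\end{equation}
Therefore $\|(\rho-R)_+\|_p^p\le M_p\sigma/\nu$ on $[0,T]$, and $\int_S(\rho(\tau)-R)_+^4\dd y\le Mm_*/\nu$. We take $p=2$ and $p=8\gamma$, and then choose $\nu_0$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Fix $\nu\ge\nu_0$. In this proof the constants $C$ may depend on $\nu$ and on the data.

\emph{Step 1. Smooth data.} Consider smooth data with $\rho_0>0$ and $C_0\le E+1$. The standard local theory, as used in \cite{LMX}, provides a unique smooth solution with positive density on a maximal interval $[0,T^*)$. Since $\rho_0<R$, \eqref{H1} and \eqref{H2} hold for small $T$. By Proposition \ref{tail} and continuity, they hold for every $T<T^*$. So do all the estimates above.

Suppose that $T^*<\infty$, and fix $s\in(0,T^*)$. By \eqref{e3} and \eqref{w}, $(F,\omega)\in L^2(s,T^*;W^{1,4})$. The equation $\nu\ddt\log\rho=-F-\tP$ shows that $\rho$ is bounded above, and then that it is bounded away from zero. Furthermore,
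\begin{gather*}
\ddt\|\nabla\rho\|_4\le C(1+\|\nabla u\|_\infty)\|\nabla\rho\|_4+C\|\nabla F\|_4,\qquad\|\nabla^2u\|_4\le C\|(\nabla F,\nabla\omega,\nabla\rho)\|_4,\\
\|\nabla u\|_\infty\le C\big(1+\|\Dv u\|_\infty+\|\omega\|_\infty\big)\log(e+\|\nabla^2u\|_4).
\end{gather*}
The last line is the Beale--Kato--Majda inequality; see \cite[Section 2]{LX}. Gronwall's inequality for $\log(e+\|\nabla\rho\|_4)$ yields $\nabla\rho\in L^\infty(s,T^*;L^4)$ and $\nabla u\in L^2(s,T^*;L^\infty)$. By \eqref{w}, we then have $(u,b)\in L^\infty(s,T^*;H^2)$. The usual higher-order parabolic and transport estimates now continue the solution beyond $T^*$, exactly as in \cite{DM2,LMX}. Hence $T^*=\infty$, which proves (iii).

The case $k=1$ of \eqref{w} gives $\int_0^s\alpha\dd t\lesssim A_0\sqrt s$ for $s\le1$. Taking $s=A_0^{-2}$ and using Corollary \ref{sup}, we get
\[
\int_0^1\|F\|_\infty\dd t\lesssim\sqrt\nu\big(1+\sqrt{\log A_0}\big).
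\]
With \eqref{logrho} and \eqref{late}, this proves \eqref{main3} for smooth solutions.

\emph{Step 2. Approximation.} Let $j_\delta$ be a nonnegative mollifier, and write $\theta_0=2\pi n\cdot x+\phi_0$ as in Lemma \ref{lift}. Set
\[
\rho_0^\delta=(1-\delta)j_\delta*\rho_0+\delta,\qquad\theta_0^\delta=2\pi n\cdot x+j_\delta*\phi_0,\qquad u_0^\delta=\frac{j_\delta*(\sqrt{\rho_0}u_0)}{\sqrt{\rho_0^\delta}}-c_\delta.
\]
In case (ii) we take $u_0^\delta=j_\delta*u_0-c_\delta$ instead. The constant vector $c_\delta$ is chosen so that \eqref{norm} holds, and it tends to zero. Then $\delta\le\rho_0^\delta\le K$, $\rho_0^\delta\to\rho_0$ in every $L^p$ with $p<\infty$, $\sqrt{\rho_0^\delta}u_0^\delta\to\sqrt{\rho_0}u_0$ in $L^2$, and $d_0^\delta=(\cos\theta_0^\delta,\sin\theta_0^\delta)\to d_0$ in $H^1$. So the initial energies tend to $C_0$, and in case (ii) $A_0^\delta\to A_0$.

For small $\delta$, Step 1 gives global smooth solutions satisfying \eqref{energy}, \eqref{main1} and \eqref{main2}. By \eqref{layer}, $\rho^\delta$ is bounded in $L^\infty(0,\infty;L^p)$ for each $p<\infty$.

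\emph{Step 3. Passage to the limit.} Let $0<s<T<\infty$. On $(s,T)$, the pair $(u^\delta,b^\delta)$ is bounded in $L^\infty_tH^1\cap H^1_tL^2$, and $d^\delta_t$ is bounded in $L^2_tL^2$. By \eqref{e3}, $F^\delta$ is bounded in $L^2_tH^1$. Since $P_t=-\Dv(Pu)-(\gamma-1)P\Dv u$, the derivative $F_t^\delta$ is bounded in $L^2_tH^{-1}$. The Aubin--Lions lemma, the mass equation and a diagonal argument give a subsequence such that
\begin{gather*}
(u^\delta,d^\delta,b^\delta)\to(u,d,b)\ \text{in }C([s,T];L^4),\qquad F^\delta\to F\ \text{in }L^1(0,T;L^2),\\
\rho^\delta\to\rho\ \text{in }C([0,T];L^p_{\rm weak}),\qquad P(\rho^\delta)\rightharpoonup P_*\ \text{in }L^2((0,T)\times\T).
\end{gather*}
For $F^\delta$ we have also used its bound in $L^2(0,T;L^2)$ to treat small times.

We identify $P_*$ by the argument of Lions \cite{Li}. The limit $\rho$ belongs to $L^\infty_tL^p$ for all $p<\infty$, and $u\in L^2_tH^1$. By the DiPerna--Lions theory, $\rho$ is a renormalized solution of the mass equation and belongs to $C([0,T];L^p)$. Thus $\ddt\int\rho\log\rho=-\int\rho\Dv u$ holds for $\rho$ as well as for $\rho^\delta$. Since $\nu\Dv u=F+P_*-\overline{P_*}$ and $\int\rho^\delta=\int\rho=1$, we obtain
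\[
\limsup_{\delta\to0}\int(\rho^\delta\log\rho^\delta-\rho\log\rho)(t)=-\frac1\nu\liminf_{\delta\to0}\int_0^t\!\!\int(\rho^\delta-\rho)\big(P(\rho^\delta)-P(\rho)\big)\dd t'\le0.
\]
By strict convexity, $\rho^\delta(t)\to\rho(t)$ in $L^1$, and hence in every $L^p$ with $p<\infty$. So $P_*=P(\rho)$.

We can now pass to the limit in the weak formulation of \eqref{sys} on $(s,T)$. The contribution of $(0,s)$ is $O(\sqrt s)$, uniformly in $\delta$, by \eqref{energy} and \eqref{Poi}. Thus the limit solves \eqref{sys} with the given data. The energy inequality, \eqref{main1}, \eqref{main2} and, in case (ii), \eqref{main3} follow by lower semicontinuity.

For $t>0$, the continuity of $(\sqrt\rho u,\nabla d)$ in $L^2$ follows from the convergences above. As $t\to0$, the equations give $\rho u\rightharpoonup\rho_0u_0$ and $\nabla d\rightharpoonup\nabla d_0$. So every weak limit point of $\sqrt\rho u$ equals $\sqrt{\rho_0}u_0$ on $\{\rho_0>0\}$. Since $\mathcal E(t)\le C_0$ and $\int G(\rho(t))\to\int G(\rho_0)$, this limit point vanishes elsewhere, and both $\sqrt\rho u$ and $\nabla d$ converge strongly. This proves (i).

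\emph{Step 4. The regularity \eqref{main4}.} In case (ii), the following bounds are uniform in $\delta$ and pass to the limit. The density is bounded, so $\|\nabla F\|_2+\|\nabla\omega\|_2\le CB$. By \eqref{w} with $k=1$, $A$ and $\sqrt\sigma B$ are bounded, while $B$, $\sqrt\sigma\|\nabla\dot u\|_2$ and $\sqrt\sigma\|\nabla z\|_2$ belong to $L^2(0,\infty)$. Also $\|u\|_\infty+\|\nabla u\|_4+\|\nabla b\|_4\le C(1+B)$. The identities
\[
\theta_t=q-u\cdot b,\qquad b_t=z-u\cdot\nabla b,\qquad\theta_{tt}=\Dv b_t-u_t\cdot b-u\cdot b_t
\]
then give
\[
\|b_t\|_2\le C(B+D^{1/2}),\qquad\|\nabla b_t\|_2+\|\theta_{tt}\|_2\le C\big(\|\nabla z\|_2+\|\nabla\dot u\|_2+1+B^2\big).
\]
With the chain rule for $d=(\cos\theta,\sin\theta)$, these bounds prove the first two lines of \eqref{main4}. Finally, $\alpha\in L^r(0,1)$ for $r<2$, and $\beta\le C(1+B)$. Since $\curl u_3=0$, the last line follows from Corollary \ref{sup} for $t\le1$, and from \eqref{e3} for $t\ge1$.
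\end{proof}

\section{Proof of Theorem \ref{th2}}

Point evaluation is unbounded on $H^1(\T)$. Hence there are smooth even functions $\psi_n$ with zero mean such that $\frac12\|\nabla\psi_n\|_2^2\le\delta$ and $\psi_n(0)\to+\infty$. Take $\rho_0=1$, $u_0=\nabla\psi_n$ and $d_0$ constant. By Theorem \ref{th1}(iii) the smooth solution is global. By uniqueness of smooth solutions, $d$ is constant, $\rho$ is even in $x$, and $u$ is odd in $x$. In particular $u(t,0)=0$.

Suppose that $\rho\le L$ on $[0,1]\times\T$ for every $n$. Below, $C$ is independent of $n$. Following Desjardins \cite{De}, put $\psi=\Delta^{-1}\Dv(\rho u)$. The momentum equation gives $F=\psi_t+V$, where $V=\Delta^{-1}\partial_i\partial_j(\rho u^iu^j)$. Integrating the mass equation along the trajectory $X\equiv0$, we find
\begin{equation}\label{origin}
\nu\log\rho(t,0)=\psi_n(0)-\psi(t,0)-\int_0^t(V+\tP)(s,0)\dd s.
\end{equation}

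The kernel of $\Delta^{-1}\partial_i\partial_j$ is $O(|y|^{-2})$ on $[-\frac12,\frac12]^2\setminus\{0\}$, and its Dirac part does not contribute because $u(t,0)=0$. Being odd, $u$ has zero mean on $\T$ and on each circle centered at the origin. We use Wirtinger's inequality on these circles for $|y|<1/2$, and Poincar\'e's inequality for the rest. This gives
\[
|V(t,0)|\le CL\int_{[-\frac12,\frac12]^2}\frac{|u(t,y)|^2}{|y|^2}\dd y\le CL\|\nabla u(t)\|_2^2.
\]
By \eqref{energy}, $\int_0^1|V(t,0)|\dd t\le C$, and there is $t_n\in(0,1]$ with $\|\nabla u(t_n)\|_2\le C$. At that time $\|\psi(t_n)\|_\infty\le C\|\rho u(t_n)\|_4\le C$. Since $|\tP|\le aL^\gamma$, identity \eqref{origin} yields
\[
\nu\log L\ge\psi_n(0)-C,
\]
which is false for large $n$. This proves Theorem \ref{th2}.\hfill$\Box$

\end{document}
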